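# The Scottish Flag Operator at Irrational Frequency Has a Singular Eigenvalue Distribution

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the almost Mathieu operator whose hopping term carries a complex phase $e^{i\varphi}$. At frequency $1/N$, Becker and Oltman found a limiting eigenvalue distribution with a density on two perpendicular segments, and they asked what happens at irrational frequency. We prove that, for every $\varphi$, the limiting distribution is then carried by a set of Hausdorff dimension at most $2/3$. This holds for an explicit set of frequencies which has full measure, is residual, and contains all numbers of bounded type. For these frequencies every connected component of the spectrum has zero mass, so the spectrum is not a countable union of segments or curves. For generic frequencies the whole spectrum is a Cantor set of dimension zero. The proof replaces self-adjointness by an exact renormalization on a family of complex symplectic surfaces, which expands volume at an explicit rate.

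## 1. Introduction and main results

Let $Se_j=e_{j+1}$ on $\ell^2(\mathbb Z)$. For an irrational frequency $\alpha$ and $\varphi,\vartheta\in\mathbb R$, set
$$A_\alpha(\varphi,\vartheta):=e^{i\varphi}\frac{S+S^{-1}}2+\operatorname{diag}\big(\cos(2\pi\alpha j+\vartheta)\big)_{j\in\mathbb Z}.$$
We may assume $0<\alpha<1/2$. For coprime $p,N$, let $A^\tau_{N,p}(\varphi,\vartheta)$ be the corresponding $N\times N$ matrix with frequency $p/N$ and boundary twist $|\tau|=1$.

The case $p=1$, $\varphi=\pi/2$ contains the Scottish flag matrix of Trefethen and Chapman [TC]. For $p=1$ and suitable phases, Becker and Oltman [BO] proved that the eigenvalues lie on two perpendicular segments and computed their limiting density. Klopp and Oltman [KO] obtained quantization conditions for $p=1$ and every nonreal coupling. The irrational problem is posed in [BO], which asks about the nature of the spectrum and whether the picture of lines persists.

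For $\varphi=0$ this is the critical almost Mathieu operator. Its spectrum has measure zero [La, AK] and Hausdorff dimension at most $1/2$ [JK]. Those proofs use eigenvalue perturbation bounds or Kotani theory, and neither is available when $e^{i\varphi}\notin\mathbb R$.

### 1.1. The limiting distribution

We first identify the measure to be studied. This step is a consequence of Avila's global theory.

**Proposition 1.1.** *The spectrum $\Sigma_{\alpha,\varphi}$ of $A_\alpha(\varphi,\vartheta)$ is independent of $\vartheta$, has connected complement, and has logarithmic capacity $1/2$. Let $\mu_{\alpha,\varphi}$ be its equilibrium measure. If $p_i/N_i\to\alpha$ with $N_i$ strictly increasing, then for every $\vartheta$ and almost every $\tau$,*
$$\frac1{N_i}\sum_{z\in\operatorname{spec}A^\tau_{N_i,p_i}(\varphi,\vartheta)}\delta_z\ \Longrightarrow\ \mu_{\alpha,\varphi},$$
*where eigenvalues are counted with algebraic multiplicity.*

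Every planar equilibrium measure is carried by a set of dimension at most one [JW]. That bound does not distinguish $\Sigma_{\alpha,\varphi}$ from a union of segments.

### 1.2. Singularity

Let $a_1,a_2,\dots$ be the partial quotients of $\alpha$, and $q_k$ the denominators of its convergents. Our main result is the following.

**Theorem 1.2.** *Suppose that*
$$\liminf_{k\to\infty}\frac{\max(a_1,\dots,a_k)}{\log q_k}=0. \tag{1.1}$$
*Then, for every $\varphi\in\mathbb R$, the measure $\mu_{\alpha,\varphi}$ is carried by a set of Hausdorff dimension at most $2/3$.*

Condition (1.1) holds for all numbers of bounded type, in particular for the golden mean, and it defines a dense $G_\delta$ set. It also holds almost everywhere, since $\liminf_k k^{-1}\log\log k\,\max_{i\le k}a_i=1/\log2$ for almost every $\alpha$ [Ph]. No angle is excluded, so the Scottish flag value $\varphi=\pi/2$ is covered.

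**Corollary 1.3.** *Assume (1.1). Every connected component of $\Sigma_{\alpha,\varphi}$ has $\mu_{\alpha,\varphi}$-measure zero. Every open disc that meets $\partial\Sigma_{\alpha,\varphi}$ meets uncountably many components.*

Theorem 1.2 follows from a covering estimate that holds at every irrational frequency.

**Theorem 1.4.** *There is an absolute constant $C$ with the following property. Let $k\ge1$ and*
$$L:=\Big\lceil 2+\max_{i\le k}a_i+\sqrt{\log q_k}\,\Big\rceil .$$
*For every $\varphi$, some union of at most $e^{CL}q_k$ discs of radius $e^{CL}q_k^{-3/2}$ has $\mu_{\alpha,\varphi}$-measure at least $1-C/L$.*

For generic frequencies a much simpler argument controls the whole spectrum.

**Theorem 1.5.** *For $\alpha$ in a dense $G_\delta$ set and every $\varphi$, the spectrum $\Sigma_{\alpha,\varphi}$ is a Cantor set of Hausdorff dimension zero.*

### 1.3. The method

We embed the spectral plane as a curve in a complex surface that parametrizes transfer matrices. Passing to a first-return map sends this surface biholomorphically onto another surface of the same family. When the mean return time is $Q$, the holomorphic area form is multiplied by exactly $Q$ in modulus.

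The image of the spectral plane then has about $Q$ disjoint sheets in a fixed compact set. Neighbouring sheets are typically within distance $Q^{-1/2}$, so the transverse direction has been contracted by that factor. The Jacobian forces an expansion by $Q^{3/2}$ along the curve. This gives $Q$ discs of radius $Q^{-3/2}$.

Several ingredients have precedents. The zero-diagonal form is the chiral gauge used in [JK, BO]. Buslaev and Fedotov [BF] discovered that Harper's equation can be renormalized inside a finite-dimensional family, and Section 4 is a version of their monodromization, combined with inducing as in [AK]. The surfaces are of the kind that occur for discrete Painlevé equations [Sa, AB].

We bound area through homology as in Gromov [Gr], and use polynomial approximation as in Yomdin [Yo]. The packing argument is a finite-time relative of Ruelle's inequality [Ru]. For hyperbolic Hénon maps, the Jacobian is used to bound the dimension of slices in [DL], following an idea of Berger.

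### Organization

- Section 2 proves Proposition 1.1.
- Section 3 constructs the surfaces, and Section 4 the renormalization.
- Section 5 bounds the area of the renormalized spectral plane.
- Section 6 proves Theorems 1.4 and 1.2 and Corollary 1.3.
- Section 7 proves Theorem 1.5.

### Future directions

- Theorem 1.2 concerns the measure. Outside the generic set of Theorem 1.5, we do not exclude continua of zero mass in the spectrum.
- We expect that (1.1) can be removed. It absorbs the loss $e^{CL}$, although large partial quotients should make the spectrum thinner.
- We do not know whether $2/3$ is optimal.

## 2. The spectrum and its Green function

We use the spectral variable $t:=2e^{-i\varphi/2}z$ and put
$$\kappa:=2\cos\varphi,\qquad c(x):=\kappa+2\cos2\pi x,\qquad B_t(x):=\begin{pmatrix}t&-c(x)\\1&0\end{pmatrix}.$$
Let $G(t)$ be the top Lyapunov exponent of $B_t$ over $x\mapsto x+\alpha$. It is subharmonic, and $G(t)=\log|t|+o(1)$ at infinity. Since $\int_0^1\log|c|=0$, we have $G\ge0$. Write
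$$Z:=\{G=0\},\qquad \mu:=\tfrac1{2\pi}\Delta G .$$

We use three known results, for irrational $\alpha$.

1. Lyapunov exponents of analytic, possibly singular, matrix cocycles are jointly continuous in the cocycle and the frequency at $\alpha$ [AJS].
2. For an analytic $SL(2,\mathbb C)$ cocycle $T$, the exponent of $T(\cdot+i\epsilon)$ is convex and piecewise linear in $\epsilon$, with slopes in $2\pi\mathbb Z$. It is positive and affine near $\epsilon=0$ exactly when $T$ is uniformly hyperbolic [Av].
3. For a continuous complex potential over a minimal rotation, the resolvent set consists of the energies at which the Schrödinger cocycle is uniformly hyperbolic; see [WYZ, Proposition 2.1].

For coprime $p,N$, let
$$P_{p/N}(t):=\operatorname{tr}\,B_t\big(x+(N-1)p/N\big)\cdots B_t(x).$$
As a function of $x$, this is a trigonometric polynomial of degree at most $N/2$ and period $1/N$. It is therefore independent of $x$.

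*Proof of Proposition 1.1.* Let $U=\operatorname{diag}(e^{i(2\pi pj/N+\vartheta)})$, let $V$ be the twisted shift, and put $W=U^{-1}V$. Then
$$2A^\tau_{N,p}=U(1+e^{i\varphi}W)+(1+e^{i\varphi}W^{-1})U^{-1}.$$
The matrix $U$ permutes the eigenlines of $W$ cyclically. In an eigenbasis of $W$, the right side is thus cyclic tridiagonal with zero diagonal and edge products $e^{i\varphi}c(x+jp/N)$. The two terms of its characteristic polynomial that go around the cycle have modulus at most $2$. Hence
$$2^Ne^{-iN\varphi/2}\det(z-A^\tau_{N,p})=P_{p/N}(t)+O(1). \tag{2.1}$$
In the original basis, the left side equals $e^{iN\varphi/2}(\operatorname{tr}T^{(N)}-\tau-\tau^{-1})$, where $T^{(N)}$ is the product over one period of
$$T(x)=\begin{pmatrix}2e^{-i\varphi}(z-\cos2\pi x)&-1\\1&0\end{pmatrix}.$$
At frequency $p/N$, the exponents of both $T$ and $B_t$ are therefore $N^{-1}\log^+|P_{p/N}|+O(1/N)$. For $B_t$ we use here that the determinant over a period is bounded by $4$ and has zero logarithmic mean. By (1), $T$ has exponent $G$ at frequency $\alpha$, the function $G$ is continuous, and $N^{-1}\log^+|P_{p/N}|\to G$ locally uniformly as $p/N\to\alpha$.

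The exponent of $T(\cdot+i\epsilon)$ is even in $\epsilon$, because the potential is even. It equals $2\pi|\epsilon|+o(1)$ for large $|\epsilon|$, so by (2) it is $\max(G(t),2\pi|\epsilon|)$. Thus $T$ is uniformly hyperbolic exactly where $G>0$, and $G$ is harmonic there.

By (3), the spectrum is $Z$ in the variable $t$. The maximum principle shows that $\{G>0\}$ has no bounded component. So $G$ is the Green function of $Z$, the capacity of $Z$ is one, and $\mu$ is its equilibrium measure.

Let $u_i$ be $N_i^{-1}$ times the logarithm of the modulus of (2.1). Then $u_i^+\to G$, so every subsequential subharmonic limit $u$ satisfies $u^+=G$. For fixed $t$, the set of $\tau$ for which (2.1) has modulus below $N_i^{-4}$ has measure $O(N_i^{-2})$. By Borel–Cantelli, for almost every $\tau$ we get $u\ge0$ on a countable dense set. Upper semicontinuity gives $u\ge0$ everywhere. Hence $u_i\to G$ in $L^1_{\rm loc}$, and we take Laplacians. ∎

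## 3. A surface of transfer matrices

### 3.1. Systems and their normal form

Put $\zeta=e^{\pi ix}$ and $\xi=\zeta^2$, so that $c=\kappa+\xi+\xi^{-1}$. Fix $h\in\mathbb R$ and $\varphi$. A *system* consists of the following data.

- A holomorphic rank-two bundle $\mathcal E$ of degree zero on the $\zeta$-sphere, with an involution $\iota$ covering $\zeta\mapsto-\zeta$. On each of the fibres over $0$ and $\infty$, the eigenvalues of $\iota$ are $1$ and $-1$.
- Holomorphic maps $M(\zeta):\mathcal E_\zeta\to\mathcal E_{e^{\pi ih}\zeta}$ for $\zeta\in\mathbb C^*$, commuting with $\iota$, with simple poles at $0$ and $\infty$. We require $\det M=c$ in a trivialization of $\det\mathcal E$.
- A line in the kernel of $M$ at the zero $\xi_1:=-e^{i\varphi}$ of $c$.

Dividing by $\iota$, we regard a system as a cocycle over $x\mapsto x+h$ on $\mathbb C/\mathbb Z$. The residues of $M$ at the two ends are invertible and anticommute with $\iota$.

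Consider the affine surface
$$W_\varphi:=\{(t,y,s):\ y^2+tsy=s^3-\kappa s^2+s\}$$
and the matrices
$$B(\xi)=\begin{pmatrix}t-y\xi&-\xi^{-1}+b_0+b_1\xi\\1+s\xi&y\xi\end{pmatrix},\qquad b_0=s-\kappa,\quad b_1=ty-1-sb_0. \tag{3.1}$$
The formulas for $b_0,b_1$ and the equation of $W_\varphi$ together say exactly that $\det B=c$. On the line $y=s=0$ we recover $B_t$.

For $s\ne0$, put $a=t+y/s$ and $d=-y/s$. In the basis $(1,0)^T,(d,1)^T$, the matrix (3.1) becomes
$$\begin{pmatrix}a&-\xi^{-1}-s^{-1}\\1+s\xi&d\end{pmatrix},\qquad ad=\kappa-s-s^{-1}. \tag{3.2}$$

Let $\widehat W_\varphi$ be the set of points of $W_\varphi$ together with a line in $\ker B(\xi_1)$. The line is unique unless $\sin\varphi=0$, $a=d=0$ and $s=e^{i\varphi}$, which is the only singular point of $W_\varphi$.

Near that point, the four entries of (3.2) at $\xi_1$ are coordinates on $(a,d,s,\varphi)$-space, and the family $W_\varphi$ is the cone of singular $2\times2$ matrices. Adding a kernel line is its standard simultaneous resolution. So the $\widehat W_\varphi$ form a smooth family of smooth surfaces, on which the form
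$$\Omega=\frac{dt\wedge ds}{2y+ts}=\frac{da\wedge ds}{as}$$
is holomorphic and nowhere zero.

Define $X_{h,\varphi}$ by gluing $\widehat W_\varphi$ to $\widehat W_{-\varphi}$ along $s\neq0$ through
$$(a,d,s)\longmapsto(e^{\pi ih}a,\ e^{-\pi ih}d,\ s^{-1}). \tag{3.3}$$
This is a smooth connected algebraic surface, hence quasi-projective and Kähler. The map (3.3) changes only the sign of $\Omega$, so $\Omega$ extends to $X_{h,\varphi}$ without zeros. Volume on $X_{h,\varphi}$ always refers to $|\Omega|^2$.

**Lemma 3.1.** *The points of $X_{h,\varphi}$ are the isomorphism classes of systems. A family of systems that is holomorphic in some parameters and continuous in others defines a map with the same regularity.*

*Proof.* Write $\mathcal E=\mathcal O(k)\oplus\mathcal O(-k)$ with $k\ge0$. If $k\ge2$, then $\mathcal O(k)$ is invariant under both $M$ and $\iota$. This is impossible, since the residue of $M$ exchanges the eigenlines of $\iota$. So $k\le1$ and $H^1(\mathcal E)=0$.

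In both remaining cases there is an invariant section $v$, unique up to a scalar. It vanishes at most at one of the two ends. Suppose $v(0)\neq0$. Since $H^1(\mathcal E)=0$, there is an invariant section $w$ whose only pole is a simple pole at $0$. The function $v\wedge w$ is odd, so it is a nonzero multiple of $\zeta^{-1}$. Thus $(v,w)$ is a frame on $\mathbb C^*$, and some constant combination $w_\infty$ of $v$ and $w$ vanishes at $\infty$.

In this frame $M=e^{\pi ih/2}B$ with $\det B=c$. By the pole conditions, the entries of $B$ are affine in $\xi$, apart from a term $\xi^{-1}$ in the upper right corner. The coefficient of $\xi$ kills $w_\infty$ and has image in $\mathbb Cw_\infty$, so it has trace zero.

The lower left entry has a nonzero constant term, because $c$ contains $\xi^{-1}$. A unique substitution $w\mapsto\beta w+\gamma v$ now brings $B$ to the form (3.1). Conversely, (3.1) defines a system. Its local frames are $(v,\zeta w)$ at $0$, and $\zeta w_\infty$ together with a complementary constant vector at $\infty$.

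If $v(\infty)\ne0$, the same argument with the ends exchanged gives $M=e^{-\pi ih/2}B(\xi^{-1})$. Both descriptions apply exactly when $s\ne0$. Passing from the frame $(v,w_\infty)$ to $(v,\xi w_\infty)$ in (3.2) gives (3.3).

In a family, $v$ and $w$ lie in the kernels of surjective Fredholm $\bar\partial$-operators. They can therefore be chosen locally with the stated regularity. This remains true for $\bar\partial$-operators with $L^3$ coefficients. ∎

### 3.2. The Lyapunov exponent on the surface

Let $\mathcal L\ge0$ be the top Lyapunov exponent of a system over the real circle. The two regions $|s|\le1$, one in each chart, cover $X_{h,\varphi}$.

**Lemma 3.2.** *In either chart, $|\mathcal L-\log(1+|t|)|\le C$ for $|s|\le1$, uniformly in $h,\varphi$. In particular, sublevel sets of $\mathcal L$ are uniformly relatively compact. Moreover,*
$$\operatorname{vol}\{\mathcal L\le T\}=(c_*+o(1))T^2\qquad(T\to\infty),$$
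*with $c_*>0$ independent of $h$ and $\varphi$.*

*Proof.* For bounded $t$ the entries of (3.1) are bounded. Let $|t|$ be large, and fix a large constant $C_0$.

If $|s||t|^2\le C_0$, then $|y|\le C(|ts|+|s|^{1/2})$, so $ty$ is bounded. Hence $B=\operatorname{diag}(t,0)+O(1)$.

If $|s||t|^2>C_0$, conjugate (3.2) by a diagonal matrix so that both off-diagonal entries are $O(|s|^{-1/2})$. We have $a+d=t$ and $ad=O(1/|s|)$. After division by $t$, the matrix is therefore close to $\operatorname{diag}(1,0)$ or $\operatorname{diag}(0,1)$. In both cases an invariant cone gives $\mathcal L=\log|t|+O(1)$.

For fixed large $t$, the integral of $|\Omega|^2/d^2t$ over $|s|\le1$ is a constant multiple of
$$\int_{|s|\le1}\frac{d^2s}{|s|^2\,|t^2-4\kappa+4s+4/s|}=\frac{4\pi\log|t|+O(1)}{|t|^2}.$$
Integration over $\log|t|\le T+O(1)$ proves the last assertion. ∎

### 3.3. Homology

**Lemma 3.3.** *The family $X_{h,\varphi}$ is locally trivial as a family of smooth manifolds, and $H_2(X_{h,\varphi};\mathbb R)$ has dimension three. The null space $\mathcal N$ of the intersection form has dimension two. The periods of $\Omega$ on $\mathcal N$ are real and not all zero.*

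*Proof.* Let $\eta$ be smooth, with $\eta=0$ on $[0,2]$ and $\eta=1$ on $[3,\infty)$. Multiplying $a$ by $e^{\pi ih\eta(|s|)}$ and $d$ by its inverse gives a diffeomorphism $X_{h,\varphi}\to X_{0,\varphi}$. It changes $\Omega$ by $\pi ih\,d\eta\wedge ds/s$, which is a real form. So we may take $h=0$.

Then $t:X_{0,\varphi}\to\mathbb C$ is a proper elliptic fibration, with singular fibres at $t^2=4\kappa\pm8$. Ehresmann's argument, with a vector field preserving $t$ for $|t|>5$, gives local triviality in $\varphi$.

For $\sin\varphi\neq0$ there are four nodal fibres, so $X_{0,\varphi}$ has the homotopy type of a torus with four $2$-cells attached. Its first homology is generated by the two circles of the dense open set $\{(a,s)\in(\mathbb C^*)^2\}$. Small loops around $a=0$ and around $s=0$ show that both classes vanish over $\mathbb R$. Hence $H_2$ has dimension three.

A fibre of $t$ and the torus $\{|a|=r,\ |s|=1\}$ can both be moved off any compact set, so their classes lie in $\mathcal N$. The fibre class is nonzero because the surface is Kähler. The periods of $\Omega$ on these two classes are $0$ and $\pm4\pi^2$, so the classes are independent. Finally $\mathcal N\ne H_2$, because the exceptional curve at $\varphi=0$ has self-intersection $-2$. ∎

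## 4. Renormalization

Write $\|\cdot\|$ for the distance to $\mathbb Z$.

**Proposition 4.1.** *The parameter space $[0,\frac12]\times\mathbb R/2\pi\mathbb Z$ is covered by finitely many closed rectangles with the following property. On each there are a continuous function $\varphi'(h,\varphi)$ and injective holomorphic maps*
$$R:X_{h,\varphi}\to X_{h',\varphi'},\qquad h'=\Big\|\frac h{1-h}\Big\|,$$
*depending continuously on $(h,\varphi)$, such that*
$$R^*\Omega=J\,\Omega,\qquad J\text{ constant},\qquad |J|=\frac1{1-h}. \tag{4.1}$$
*For irrational $h$, the map $R$ is onto and $\mathcal L\circ R=\mathcal L/(1-h)$.*

*Proof.* By compactness it suffices to work near one parameter value.

*Step 1: inducing.* Choose a real $x_0$ with $c(x_0)\ne0$. All zeros of $c$ are real, so $M$ is invertible near the line $\operatorname{Re}x=x_0$. Keep the strip $x_0+h\le\operatorname{Re}x\le x_0+1$ and glue its edges by
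$$\mathcal E_{x+1}=\mathcal E_x\xrightarrow{\ M(x)\ }\mathcal E_{x+h},\qquad \operatorname{Re}x\text{ near }x_0.$$
This gives a holomorphic bundle $\mathcal E'$ on $\mathbb C/(1-h)\mathbb Z$.

Let $M'$ be the first-return cocycle. It equals $M(x)$ if $x+h$ lies in the strip, and $M(x+h)M(x)$ otherwise. The two formulas agree under the gluing, so $M'$ is holomorphic. For small $h$, it is just $M$ in a chart continued across the seam, so the construction is continuous at $h=0$.

The determinant of $M'$ has two real zeros, counted with multiplicity, which move continuously. We mark one of them and choose a kernel line there, according to the situation at the parameter value under consideration.

- If the zeros are distinct, mark either one. Its kernel is a line.
- If they coincide because $c$ has a double zero, transport the old marked zero and its line.
- If they come from the two factors of $M(x+h)M(x)$, mark the zero of $M(x)$ and take $\ker M(x)$.

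Each rule extends continuously to nearby parameters and is holomorphic in the system.

*Step 2: the ends.* Near $\zeta=0$, take a holomorphic frame in which $\iota=\operatorname{diag}(1,-1)$ and
$$M=\zeta^{-1}(E+O(\zeta)),\qquad E=\begin{pmatrix}0&-1\\1&0\end{pmatrix}.$$
Sections of $\mathcal E'$ are vector functions which, near the seam, satisfy
$$\psi(x+h)=e^{-\pi ix}\big(F+O(e^{-\pi\operatorname{Im}x})\big)\psi(x+1),\qquad F=\begin{pmatrix}0&1\\1&0\end{pmatrix}.$$
Choose a real quadratic polynomial $g$ with $g(x+1)-g(x+h)=x$, and multiply the frame by $e^{\pi ig}$. Put $\zeta'=e^{\pi ix/(1-h)}$. The gluing matrix becomes $F+O(|\zeta'|^{1-h})$, and $M'$ becomes a constant multiple of $\zeta'^{-1}(E+O(|\zeta'|^{1-h}))$.

A cutoff in $\operatorname{Re}x$ gives a smooth frame whose gluing matrix is exactly $F$. On the $\zeta'$-disc, the $\bar\partial$-operator in this frame has coefficient $O(|\zeta'|^{-h})$, which lies in $L^3$. Iterating the Cauchy transform on a small disc gives an equivariant holomorphic frame that differs from it by a bounded matrix with bounded inverse.

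This extends $\mathcal E'$ across $\zeta'=0$, with involution conjugate to $F$ and with a simple pole of $M'$. The other end is treated in the same way. The extension is characterized by boundedness, so it is independent of the choice of frame. All data are holomorphic in the system and continuous in $(h,\varphi)$.

*Step 3: normalization.* The involution acts by $-1$ on both fixed fibres of $\det\mathcal E'$, so $\deg\mathcal E'$ is even. Twist by a multiple of the point $\zeta'=0$ to make the degree zero.

Translate $x/(1-h)$ by a real number so that the marked and unmarked zeros are at $\zeta'^2=-e^{i\varphi'}$ and $\zeta'^2=-e^{-i\varphi'}$. Then multiply $M'$ by a scalar to obtain the required determinant. These choices involve only $\det\mathcal E'$ and $\det M'$, which are the same for all systems with the given parameters.

The new frequency is $h/(1-h)$. For $h\ge1/3$, replace $M'$ by $i\iota M'$ and reflect $x$. This changes the frequency to $1-h/(1-h)$. We split the rectangles at $h=1/3$.

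Lemma 3.1 now gives the map $R$. For irrational $h$, the mean return time is $1/(1-h)$, and inducing multiplies both Lyapunov exponents by this number. Their sum is zero before and after normalization, so the scalar has modulus one. Thus $\mathcal L\circ R=\mathcal L/(1-h)$, and $R$ is proper by Lemma 3.2.

*Step 4: injectivity at generic parameters.* Suppose that $h$ is irrational and the two new zeros are distinct. Such parameters are dense. An isomorphism $\Psi$ between the systems induced from $M$ and $\widetilde M$ extends to the deleted strip by
$$\Psi(x)=\widetilde M(x-h)\Psi(x-h)M(x-h)^{-1}=\widetilde M(x)^{-1}\Psi(x+h)M(x).$$
At each point at least one of these expressions is holomorphic and invertible. The extension intertwines $M$ and $\widetilde M$, and it is bounded at both ends together with its inverse. So it is an isomorphism of the original systems. Thus $R$ is injective, open and proper, hence biholomorphic.

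*Step 5: the Jacobian.* At these parameters write $R^*\Omega=J\Omega$ with $J$ holomorphic. By Lemma 3.2,
$$\int_{\mathcal L\le T}|J|^2\,d\mathrm{vol}=(c_*+o(1))\frac{T^2}{(1-h)^2}. \tag{4.2}$$
On the torus $(a,s)\in(\mathbb C^*)^2$, formula (3.2) gives $\mathcal L\le C(1+|\log|a||+|\log|s||)$. So the integral of $|J|^2$ over $|\log|a||,|\log|s||\le T$ is $O(T^2)$. By Parseval's identity, every nonconstant Laurent coefficient of $J$ vanishes. Now (4.2) gives (4.1).

By continuity, (4.1) holds at all parameters. So $R$ is always a local biholomorphism. It is also a locally uniform limit of injective maps, so it is injective. For irrational $h$ it is proper, and hence onto. ∎

## 5. The area of the renormalized spectral plane

Start from $(h_0,\varphi_0)=(\alpha,\varphi)$ and apply Proposition 4.1 repeatedly. We obtain biholomorphisms $R_j:X_j\to X_{j+1}$. Let $\Phi_0(t)=(t,0,0)$ and
$$\Phi_j:=R_{j-1}\circ\dots\circ R_0\circ\Phi_0,\qquad Q_j:=\prod_{i<j}(1-h_i)^{-1}.$$
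Then
$$\mathcal L\circ\Phi_j=Q_jG. \tag{5.1}$$

Fix a smooth family of Hermitian metrics on the surfaces, and put $\lambda_j(t):=|\Phi_j'(t)|$. By Lemma 3.2, there are $r_0,T_0>0$ such that the ball of radius $r_0$ about any zero of $\mathcal L$ lies in a coordinate ball with uniform bounds, and $\mathcal L\le T_0$ on it.

The parameter space is compact. On sublevel sets of $\mathcal L$, the maps $R_j^{\pm1}$ therefore have uniformly bounded derivatives of every order. From now on all constants are absolute.

**Proposition 5.1.** *For every $n\ge0$,*
$$\int_{\{Q_nG\le T_0\}}\lambda_n^2\,d^2t\le C(n+1)^4Q_n .$$

*Proof.* Put $\chi=(2-Q_nG/T_0)^+$. Green's formula gives $\int_{G<\epsilon}|\nabla G|^2=2\pi\epsilon$, so $\int|\nabla\chi|^2\le CQ_n$. For $j\le n$, the map $\Phi_j$ sends $\operatorname{supp}\chi$ into $\{\mathcal L\le2T_0\}$. Set
$$\mathcal A:=\max_{j\le n}\int\chi^2\lambda_j^2,\qquad e:=\sqrt{\mathcal AQ_n}.$$
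For a bounded one-form $\beta$, Stokes' theorem and Cauchy–Schwarz give $|\int\chi^2\Phi_j^*d\beta|\le Ce$.

Using finitely many local trivializations of the family, choose uniformly bounded closed forms representing a basis of $H^2(X_j;\mathbb R)$. Integrating their pullbacks against $\chi^2$ defines a class $I_j\in H_2(X_j;\mathbb R)$, with $|I_0|\le C$.

Let $\theta$ be any closed two-form with uniformly bounded derivatives on compact sets. On a large compact deformation retract, it differs from a combination of the chosen forms by $d\beta$ with $\beta$ bounded. Hence
$$\Big|\int\chi^2\Phi_j^*\theta-\langle\theta,I_j\rangle\Big|\le Ce .$$
Apply this to a closed form that is positive on complex lines over $\{\mathcal L\le2T_0\}$, to $\Omega$, and to the pullbacks by $R_j$ of the chosen forms. For the first choice, a Kähler form at one parameter serves for all nearby parameters. Since $\Phi_j^*\Omega=0$, we get
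$$\int\chi^2\lambda_j^2\le C(|I_j|+e),\qquad|\langle\Omega,I_j\rangle|\le Ce,\qquad|I_{j+1}-R_{j*}I_j|\le Ce. \tag{5.2}$$

By Lemma 3.3, the kernel $\mathcal N_0$ of $\Omega$ on $\mathcal N$ is a line. Give it the norm
$$|I|_0:=\frac{|\det(I,\eta)|}{|\langle\Omega,\eta\rangle|},\qquad\eta\in\mathcal N\setminus\mathcal N_0,$$
where the determinant refers to the integral lattice in $\mathcal N$. This does not depend on $\eta$. The map $R_{j*}$ preserves that lattice, so by (4.1) it multiplies $|\cdot|_0$ by $1-h_j\le1$. On the integral rank-one quotient $H_2/\mathcal N$ it acts by $\pm1$.

Write $I_j=\nu_j\gamma_j+\beta_j\eta_j+I_j^0$. Here $\gamma_j$ is a bounded lift of an integral generator of $H_2/\mathcal N$, the class $\eta_j$ is the torus from Lemma 3.3, and $I_j^0\in\mathcal N_0$. Then (5.2) gives $|\beta_j|\le C(|\nu_j|+e)$ and
$$|\nu_{j+1}|\le|\nu_j|+Ce,\qquad|I^0_{j+1}|_0\le|I_j^0|_0+C(|\nu_j|+e).$$
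Thus $|I_j|\le C(n+1)^2(1+e)$ for $j\le n$. The first inequality in (5.2) now reads $\mathcal A\le C(n+1)^2(1+\sqrt{\mathcal AQ_n})$, which proves the claim. ∎

## 6. The dimension bound

Fix $k$ and $L$ as in Theorem 1.4, and put $\Lambda:=e^L$. We may assume that $L$ is large, since otherwise $1-C/L\le0$.

### 6.1. The time scale

The pair of lengths $\{(1-h_j)/Q_j,\ h_j/Q_j\}$ follows the subtractive Euclidean algorithm, starting from $\{1-\alpha,\alpha\}$. Let $n$ be the time at which it equals $\{\|q_{k-1}\alpha\|,\|q_k\alpha\|\}$. The identity $q_k\|q_{k-1}\alpha\|+q_{k-1}\|q_k\alpha\|=1$ gives
$$q_k/2\le Q_n\le q_k.$$
For $j<n$ we have $1/h_j\le\max_{i\le k}a_i+2\le L$. Hence $n\le L\log Q_n\le L^3$.

As long as $h_j<1/3$, the number $1/h_j$ decreases by one at each step. Divide time into runs, each ending with a step at which $h_j>1/3$. A run starting at $1/h=b$ has fewer than $b$ steps, and it multiplies $Q$ by at least $\max(3/2,b/2)\ge b^{1/3}$.

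Any $3L$ consecutive steps contain complete runs of total length at least $L$. Since every $b$ exceeds $2$, the product of their values $b$ is at least $L$. Therefore
$$Q_{j+270L}\ge L^{30}Q_j\qquad\text{for }j\le m:=n-270L. \tag{6.1}$$
If $m\le0$, then $q_k\le\Lambda^C$ and the theorem is trivial. So assume $m>0$, and note that $Q_m\ge\Lambda^{-C}q_k$.

Near the zeros of $\mathcal L$, a sequence of $270L$ steps expands distances by at most $\Lambda^C$. By (5.1) and (6.1), there is thus a constant $C_1$ such that, for $j\le m$ and $t\in Z$,
$$\operatorname{dist}\big(\Phi_j(t),\Phi_j(t')\big)\le\Lambda^{-C_1}\quad\Longrightarrow\quad Q_jG(t')\le T_0L^{-30}. \tag{6.2}$$

### 6.2. Cells

Put $g_i:=\lambda_i\mathbf 1_{\{Q_iG\le T_0\}}$ and fix a small constant $\epsilon_0>0$. For $t\in Z$, let $\sigma_j(t)$ be the least radius with
$$\int_{\mathbb D(t,\sigma_j(t))}\sum_{i\le j}g_i^2=\epsilon_0 .$$
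It is nonincreasing in $j$. Since $g_i\le C^{i+1}$, we have $C^{-j-1}\le\sigma_j\le C$.

**Lemma 6.1.** *For $t\in Z$, the map $\Phi_j$ sends $\mathbb D(t,\sigma_j(t)/2)$ into the ball of radius $r_0$ about $\Phi_j(t)$. Consequently,*
$$\lambda_j(t)\sigma_j(t)\le C,\qquad\mu\big(\mathbb D(t,\sigma_j(t)/4)\big)\le C/Q_j. \tag{6.3}$$
*Moreover, $Z$ is a union of at most $C(j+1)^6Q_j$ sets, called $j$-cells, with the following property. Each cell lies in a disc $\mathbb D(t_0,r/100)$ centred in the cell, and $r\le\sigma_j<2r$ on the cell.*

*Proof.* Put $p=\Phi_j(t)$. By Cauchy–Schwarz, some circle $\gamma$ about $t$, of radius between $\sigma_j/2$ and $\sigma_j$, satisfies $\int_\gamma g_j\le C\sqrt{\epsilon_0}$.

Suppose that a point inside $\gamma$ is mapped to $p'$, with $\operatorname{dist}(p,p')\le r_0/2$. Then $\Phi_j(\gamma)$ comes within $r_0/8$ of $p'$. Otherwise Lelong's lower bound for the area of an analytic curve in a ball would give area greater than $\epsilon_0$.

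Taking $p'=p$ and using the length bound, we see that $\Phi_j(\gamma)$ lies within $r_0/4$ of $p$. It follows that no point inside $\gamma$ is mapped to distance $r_0/2$ from $p$. This proves the first assertion. Cauchy's estimate and Jensen's formula then give (6.3), since $0\le G\le T_0/Q_j$ on the disc.

For each of the $O(j+1)$ relevant dyadic numbers $r$, take a maximal $r/100$-separated subset of $\{r\le\sigma_j<2r\}$. The discs of radius $2r$ about its points have bounded overlap, and each carries at least $\epsilon_0$ of the integral of $\sum_{i\le j}g_i^2$. By Proposition 5.1, the whole integral is at most $C(j+1)^5Q_j$. This gives the count. ∎

### 6.3. Regular points

Put $\eta:=\Lambda^{-C_1-1}$. Call $t\in Z$ *regular* if $\lambda_j(t)\sigma_j(t)\ge\eta$ for all $j\le m$. By (6.3) and the monotonicity of $\sigma_j$, a regular point satisfies
$$\lambda_i(t)\le\Lambda^C\lambda_j(t)\qquad(i\le j\le m). \tag{6.4}$$

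**Lemma 6.2.** *The points of $Z$ that are not regular have $\mu$-measure at most $C/L$.*

*Proof.* Fix $j\le m$ and a $j$-cell. In local coordinates, $f(x):=\Phi_j(t_0+rx/2)$ is a bounded holomorphic map from the unit disc to $\mathbb C^2$. Call a point of the cell *bad* if $\lambda_j\sigma_j<\eta$ there. Bad points have $|x|\le1/50$ and $|f'(x)|\le C\eta$.

Let $P$ be a Taylor polynomial of $f'$, of degree at most $CL$, with $|P-f'|\le\eta$ on $|x|\le1/2$. Choose $C_2$ so that $|P|<C_2\eta$ at bad points. Let $U$ be the union of those components of
$$\{|x|<1/2,\ |P(x)|<3C_2\eta\}$$
that contain a bad point.

By Crofton's formula and Bézout's theorem, the boundary of this set has length at most $CL$. So every point of $U$ is joined to a bad point by a path in $\overline U$ of length at most $CL$. Along this path $f$ moves by at most $CL\eta\le\Lambda^{-C_1}$. Hence (6.2) gives
$$G\le CL^{-30}/Q_j\quad\text{on }U .$$

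Take smooth cutoffs $\psi_0,\psi_1\ge0$. We require $\psi_0=1$ on $|x|\le1/4$ with support in $|x|<1/2$, and $\psi_1=1$ on $[0,1]$ with support in $[0,4]$. The function
$$\psi:=\mathbf 1_U\,\psi_0\cdot\psi_1\big(|P|^2/(C_2\eta)^2\big)$$
is smooth, equals one at bad points, and satisfies $|\Delta\psi|\le C(1+\eta^{-2}|P'|^2)\mathbf 1_U$.

Each nonconstant component of $P$ takes every value at most $CL$ times. So $\int_U|P'|^2\le CL\eta^2$, and the bad points of the cell have measure at most
$$\frac1{2\pi}\int G\,|\Delta\psi|\le CL^{-29}/Q_j .$$
Summing over all cells and all $j\le m$ gives $Cn^7L^{-29}\le C/L$. ∎

### 6.4. Disjoint tubes

Define
$$D_j(t):=\frac{Q_j}{\lambda_j(t)}.$$
By (4.1), this is the factor by which the first $j$ steps scale the direction transverse to the curve.

**Lemma 6.3.** *Let $l\le m$ and $0<\omega\le1$. Let $Y$ be the set of regular points with $D_l\ge\omega\max_{j\le l}D_j$. Then*
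$$\mu(Y)\le\frac{\Lambda^C}{Q_l\,\omega^2}.$$

*Proof.* Fix $t\in Y$. For $j\le l$, let $N_j$ be a normal vector to the curve at $\Phi_j(t)$, scaled so that $|\Omega(\Phi_j'/\lambda_j,N_j)|=1$. In a coordinate ball, put
$$\Psi_j(u,v):=\Phi_j(t+u/\lambda_j)+vN_j .$$
By Lemma 6.1, regularity and Cauchy's estimates, $\Psi_j$ is a uniformly bi-Lipschitz chart on a bidisc of radius $\Lambda^{-C}$. Its second derivatives are at most $\Lambda^C$.

In these charts $R_j^{-1}$ sends $(u,0)$ exactly to $(u\lambda_j/\lambda_{j+1},0)$. By (4.1), its determinant at the origin has modulus $Q_j/Q_{j+1}$. Writing the map as $(u_{j+1},v_{j+1})\mapsto(u_j,v_j)$, we obtain
$$\begin{aligned}u_j&=\frac{\lambda_j}{\lambda_{j+1}}u_{j+1}+O(|v_{j+1}|),\\ |v_j|&=\frac{D_j}{D_{j+1}}|v_{j+1}|\Big(1+O\big(\Lambda^C(|u_{j+1}|+|v_{j+1}|)\big)\Big).\end{aligned} \tag{6.5}$$

Let $\rho=\Lambda^{-C_3}$ with $C_3$ large, and define the tube
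$$\mathcal T(t):=\Psi_l\big(\{|u|\le\rho,\ |v|\le\rho\omega\}\big).$$
Its volume is at least $C^{-1}\rho^4\omega^2$. We claim that the backward orbit of any point of the tube satisfies, for all $j\le l$,
$$|v_j|\le2\rho\omega\frac{D_j}{D_l}\le2\rho,\qquad|u_j|\le C\rho\sum_{i=j}^{l}\frac{\lambda_j}{\lambda_i}\le\Lambda^C\rho, \tag{6.6}$$
with $C$ independent of $C_3$.

This follows from (6.5) and (6.4) by descending induction. Indeed, as long as (6.6) holds, the orbit stays in the charts. The accumulated error factor in the second line of (6.5) is then at most $(1+\Lambda^C\rho)^n$, which is less than $2$ for large $C_3$.

Now suppose that $\mathcal T(t)$ meets $\mathcal T(t')$ for some $t'\in Y$. By (6.6),
$$\operatorname{dist}\big(\Phi_j(t),\Phi_j(t')\big)\le\delta:=\Lambda^C\rho\qquad(j\le l).$$
We deduce that $\lambda_j(t)|t-t'|\le C\delta$ for all $j\le l$. This is clear for $j=0$. If it holds at time $j$, then $(\lambda_{j+1}(t)(t'-t),0)$ lies in the chart $\Psi_{j+1}$, since $\lambda_{j+1}\le C\lambda_j$. The bi-Lipschitz bound for that chart gives the inequality at time $j+1$, with the same constant. At time $l$, regularity yields $|t-t'|<\sigma_l(t)/4$, again for large $C_3$.

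Choose points $t_1,t_2,\dots\in Y$ successively, each outside the discs $\mathbb D(t_i,\sigma_l(t_i)/4)$ about its predecessors. Their tubes are disjoint and lie in a set of bounded volume. So the process stops after at most $C\rho^{-4}\omega^{-2}$ steps. The discs then cover $Y$, and (6.3) completes the proof. ∎

### 6.5. Proofs of the main results

*Proof of Theorem 1.4.* For each $l\le m$, apply Lemma 6.3 with $\omega=\Lambda^{C_4}Q_l^{-1/2}$, where $C_4$ is so large that $\mu(Y)\le\Lambda^{-1}$. If $\omega>1$, the set $Y$ is empty. Together with Lemma 6.2, this shows that outside a set of measure $C/L+n/\Lambda\le C'/L$, every point of $Z$ is regular and satisfies
$$D_l\le\Lambda^{C_4}Q_l^{-1/2}\max_{j\le l}D_j\qquad\text{for all }l\le m. \tag{6.7}$$

Fix such a point, and let $l\le m$ maximize $D_l$. Then (6.7) forces $Q_l\le\Lambda^{2C_4}$. Since $\lambda_l\ge\Lambda^{-C}$ by (6.4), it follows that $\max_{j\le m}D_j\le\Lambda^C$.

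Now (6.7) with $l=m$ gives $D_m\le\Lambda^CQ_m^{-1/2}$. Therefore
$$\sigma_m\le\frac C{\lambda_m}=\frac{CD_m}{Q_m}\le\Lambda^CQ_m^{-3/2}.$$
Every $m$-cell containing such a point thus lies in a disc of radius $\Lambda^CQ_m^{-3/2}$. There are at most $Cn^6Q_m$ cells, and $\Lambda^{-C}q_k\le Q_m\le q_k$. ∎

*Proof of Theorem 1.2.* By (1.1), there is a sequence of indices $k$ along which $L=o(\log q_k)$. Since $L\to\infty$, we may also arrange that $\sum1/L<\infty$. By Borel–Cantelli, $\mu$-almost every point lies in all but finitely many of the covers from Theorem 1.4. For $s>2/3$, the sum of the $s$-th powers of the radii in such a cover is at most $q_k^{1-3s/2+o(1)}$, which tends to zero. ∎

*Proof of Corollary 1.3.* The measure $\mu$ has no atoms, because $G$ is locally bounded. Let $K$ be a component of $Z$ with more than one point.

By domain monotonicity, $\mu|_K$ is at most the harmonic measure at infinity of the unbounded component of the complement of $K$. That domain is simply connected in the sphere. By Makarov's theorem [Ma], its harmonic measure vanishes on every set of Hausdorff dimension less than one. Theorem 1.2 therefore gives $\mu(K)=0$.

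Finally, $G$ is not harmonic near any point of $\partial Z$, by the minimum principle. So every open disc meeting $\partial Z$ has positive measure, and it must meet uncountably many components. ∎

## 7. Generic frequencies

Write $Z_{\alpha,\varphi}$ for $Z$, and $\mathcal H^s_\infty$ for Hausdorff content.

**Lemma 7.1.** *Fix coprime $p,N$ and $s>0$. Then $\sup_\varphi\mathcal H^s_\infty(Z_{\alpha,\varphi})\to0$ as $\alpha\to p/N$ through irrational numbers.*

*Proof.* Take $\alpha_i\to p/N$ and $\varphi_i\to\varphi$, with Green functions $G_i$ and zero sets $Z_i$. The $N$-step products of $B_t$ are cocycles over rotations tending to zero. They converge uniformly to a matrix $\Pi(x)$ with constant trace $P_{p/N}(t)$ and real determinant.

If $P_{p/N}(t)^2\notin\mathbb R$, the eigenvalues of $\Pi(x)$ have different moduli for every $x$. An invariant cone field then shows that
$$G_i(t)\to g(t):=\frac1N\int_0^1\log\operatorname{spr}\Pi(x)\,dx,$$
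where $\operatorname{spr}$ is the spectral radius. By dominated convergence, $G_i\to g$ in $L^1_{\rm loc}$. Away from the zeros of $P_{p/N}$, the function $g$ is continuous. It is also positive there, because $\det\Pi$ has zero logarithmic mean and vanishes somewhere.

Let $K$ be a compact set avoiding these zeros, and suppose that $\mathcal H^s_\infty(Z_i\cap K)$ stays bounded below. Frostman's lemma gives probability measures $\nu_i$ on $Z_i\cap K$ with $\nu_i(\mathbb D(t,r))\le Cr^s$, where $C$ now depends on the sequence and on $s$. Let $G_{i,r}$ be the average of $G_i$ over discs of radius $r$. Since $G_i=0$ on $Z_i$,
$$\int G_{i,r}\,d\nu_i\le\sup_{t'}\int\log^+\frac r{|t-t'|}\,d\nu_i(t)\le Cr^s .$$
For small fixed $r$ and large $i$, the left side is at least $\frac12\min_Kg$. This is a contradiction. The sets $Z_i$ are uniformly bounded and $P_{p/N}$ has finitely many zeros, so the lemma follows. ∎

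*Proof of Theorem 1.5.* On irrational frequencies, $G$ is jointly continuous in $(t,\alpha,\varphi)$. So $Z_{\alpha,\varphi}$ is upper semicontinuous, and for each $j$ the set
$$\Big\{\alpha\notin\mathbb Q:\ \sup_\varphi\mathcal H^{1/j}_\infty(Z_{\alpha,\varphi})<1/j\Big\}$$
is relatively open. It is dense by Lemma 7.1.

On the intersection of these sets, every $Z_{\alpha,\varphi}$ has Hausdorff dimension zero and is therefore totally disconnected. It has no isolated point, since $G$ would extend harmonically across such a point and attain a minimum there. ∎
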